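\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\fp}[1]{\left\{#1\right\}}

\title{Large values of Kalm\'ar's function:\\
a short proof, with the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(n)$ be the number of ordered factorizations of $n$ into factors
greater than $1$, and define $\rho>1$ by $\zeta(\rho)=2$. Del\'eglise,
Hernane and Nicolas proved that $\rho\log n-\max_{m\le n}\log K(m)$ lies
between two positive multiples of $(\log n)^{1/\rho}/\log\log n$ for
large $n$. We give a short proof, which also shows that the ratio of these
two quantities tends to
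$\rho^2\,|\zeta(1/\rho)|\,(2/|\zeta'(\rho)|)^{1/\rho}\approx5.77$.
Their description of the large prime factors of $K$-champion numbers
follows as well.

We write $K(n)/n^\rho$ as a series of Piltz divisor functions and maximize
each term exactly. The only deep fact used is the prime number theorem,
and it is needed only for the value of the constant.
\end{abstract}

\noindent{\bf Keywords:} ordered factorizations, Kalm\'ar's function,
maximal order, superior highly composite numbers, champion numbers.
\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} 11A25, 11N37, 11N56.

\section{Introduction}

Write $\tau_r(n)$ for the number of $r$-tuples of positive integers with
product $n$. This function is multiplicative, and for $r\ge0$, $s>1$ and
$p$ prime,
\begin{equation}\label{tau}
\sum_{n\ge1}\frac{\tau_r(n)}{n^s}=\zeta(s)^r,
\qquad
\tau_{r+1}(p^\alpha)=\binom{r+\alpha}{\alpha}
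=\prod_{j=1}^{\alpha}\Bigl(1+\frac rj\Bigr).
\end{equation}
Kalm\'ar's function $K(n)$ counts the tuples of any length whose entries
are at least $2$ and whose product is $n$. Let $\rho=1.728\dots$ be the
real number greater than $1$ with $\zeta(\rho)=2$. For $s>\rho$, summing
two geometric series gives
\[
\sum_{n\ge1}\frac{K(n)}{n^s}=\sum_{k\ge0}(\zeta(s)-1)^k
=\frac1{2-\zeta(s)}=\sum_{r\ge0}\frac{\zeta(s)^r}{2^{r+1}}.
\]
Comparing coefficients, we obtain the well-known identity
\begin{equation}\label{Ktau}
K(n)=\frac14\sum_{r\ge0}\frac{\tau_{r+1}(n)}{2^r}\qquad(n\ge2).
\end{equation}

Kalm\'ar \cite{Kal} found the mean value of $K$. Hille \cite{Hil} showed
that $K(n)\ll n^\rho$ and that the exponent cannot be lowered; in fact
$K(n)\le n^\rho$ (cf.\ \cite{CLM}, \cite{CL}). After work of Erd\H os
\cite{Erd} and Evans \cite{Eva}, Klazar and Luca \cite{KL} proved that the
maximal order of $K(n)$ is $n^\rho\exp(-(\log n)^{1/\rho+o(1)})$.
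Del\'eglise, Hernane and Nicolas \cite[Th.~3]{DHN} then obtained
\begin{equation}\label{dhn}
\rho\log n-\max_{m\le n}\log K(m)\asymp\frac{(\log n)^{1/\rho}}{\log\log n}.
\end{equation}
Their proof rests on an asymptotic formula for $K(n)$, uniform in the
exponents of $n$, which Evans had deduced from \eqref{Ktau}. It goes on to
maximize an implicitly defined function of $k$ real variables and to
estimate its Hessian. It also needs the rate at which the solutions
$\rho_k$ of the truncated equations $\prod_{i\le k}(1-p_i^{-s})^{-1}=2$,
where $p_i$ is the $i$th prime, approach $\rho$.

Our purpose is to prove \eqref{dhn} without any of these tools. We never
evaluate the sum \eqref{Ktau}. After division by $n^\rho$, each of its terms
is a product over the prime powers dividing $n$, so its maximum is found by
keeping the factors which are at least $1$. The logarithm of this maximum
is a single integral, and that integral governs both bounds in
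\eqref{dhn}. It follows that the ratio of the two sides of \eqref{dhn} has
a limit. The existence of this limit is recorded in \cite[\S3]{LL} as a
conjecture of Del\'eglise, Hernane and Nicolas; we know of no earlier proof.

Several ingredients are old. The maximization prime by prime is Ramanujan's
construction of superior highly composite numbers \cite{Ram}, whose
analogue for $\tau_r$ is studied in \cite{DNR}. Pollack \cite{Pol}
determined the maximal order of $\log\tau_r(n)$ up to $o(\log n)$ when $r$
is proportional to $\log n$; his upper bound is the one behind
Lemma~\ref{small}, and our Section~\ref{opt} supplies the second term
needed here. The integer $m$ of Section~\ref{large} resembles the one built
in \cite[\S4]{DHN}, also by rounding exponents down and then inserting
primes.

In Section~\ref{dec} we normalize the terms of \eqref{Ktau} and discard
those with small $r$. In Section~\ref{opt} we compute the maximum of each
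term. Section~\ref{large} contains Theorem~\ref{main}, the sharp form of
\eqref{dhn}. Section~\ref{champ} is an application to champion numbers and
plays no part in the proof of Theorem~\ref{main}.

\paragraph{Notation}
\begin{enumerate}
\item The letter $p$ denotes a prime, and $j\ge1$, $r\ge0$ are integers.
We write $\{t\}=t-\floor t$. The number of primes $p\le u$ is $\pi(u)$, and
the prime number theorem states that $\pi(u)\sim u/\log u$.
\item We put $E(t)=t^{1/\rho}/\log t$. This function increases for large
$t$. As $t\to\infty$ we have $\log t=o(E(t))$ and $E(t)=o(t)$, and
$t'\sim\lambda t$ with $\lambda>0$ implies
$E(t')\sim\lambda^{1/\rho}E(t)$.
\item The constant $a=1.100\dots$ is defined, as in \cite{DHN}, by
\begin{equation}\label{defa}
\frac1a=-\frac{\zeta'(\rho)}{\zeta(\rho)}=\sum_p\frac{\log p}{p^\rho-1}.
\end{equation}
\end{enumerate}

\section{The decomposition of $K(n)$}\label{dec}

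\subsection{The functions $w_r$}

Put $w_r(n)=\tau_{r+1}(n)/(2^rn^\rho)$. Then \eqref{Ktau} becomes
\begin{equation}\label{sum}
K(n)=\frac{n^\rho}{4}\sum_{r\ge0}w_r(n)\qquad(n\ge2),
\end{equation}
and \eqref{tau} gives
\begin{equation}\label{prod}
w_r(n)=2^{-r}\prod_{p^j\mid n}\frac{1+r/j}{p^\rho},
\end{equation}
where the product runs over \emph{all} prime powers $p^j$ dividing $n$.

\subsection{Small values of $r$}

\begin{lem}\label{small}
Let $0<b<a$ be fixed. There is $\eta>0$ such that
\[
\sum_{r\le b\log n}w_r(n)\ll n^{-\eta}.
\]
\end{lem}

\begin{proof}
Let $1<s<\rho$, so that $\zeta(s)>2$. By \eqref{tau},
$\tau_{r+1}(n)\le n^s\zeta(s)^{r+1}$, whence
\[
\sum_{r\le b\log n}w_r(n)
\le\zeta(s)\,n^{s-\rho}\sum_{r\le b\log n}\Bigl(\frac{\zeta(s)}2\Bigr)^r
\ll_s n^{\,s-\rho+b\log(\zeta(s)/2)}.
\]
At $s=\rho$ the last exponent vanishes and has derivative $1-b/a>0$. It is
therefore negative for some $s$ slightly less than $\rho$.
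\end{proof}

\section{A discrete optimization problem}\label{opt}

\subsection{Maximization of $w_r$}

The factor attached to $p^j$ in \eqref{prod} is at least $1$ if and only if
$j\le r/(p^\rho-1)$, that is, if and only if $p^j$ divides
\begin{equation}\label{defM}
M_r=\prod_p p^{\floor{r/(p^\rho-1)}}.
\end{equation}
Hence $w_r$ attains its maximum at $M_r$. Note that $M_0=1$ and
$M_r\mid M_{r+1}$. A prime $p\mid M_r$ satisfies $p<p^\rho\le r+1$, so
$p\le r$. By dominated convergence and \eqref{defa},
\begin{equation}\label{sizeM}
\frac{\log M_r}{r}=\sum_p\frac1r\floor{\frac r{p^\rho-1}}\log p
\longrightarrow\frac1a\qquad(r\to\infty).
\end{equation}

\begin{lem}\label{exact}
We have $\max_n w_r(n)=w_r(M_r)=e^{-\Delta(r)}$, where
\begin{equation}\label{Delta}
\Delta(r)=\rho\int_2^\infty\fp{\frac r{u^\rho-1}}\frac{\pi(u)}u\,du .
\end{equation}
\end{lem}

\begin{proof}
For $u>1$, the conditions $u^\rho\le1+r/j$ and $j\le r/(u^\rho-1)$ are
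equivalent. Thus
\[
\max\Bigl(0,\log\frac{1+r/j}{p^\rho}\Bigr)
=\rho\int_p^\infty\mathbf 1_{j\le r/(u^\rho-1)}\,\frac{du}u .
\]
Summing over $j$ and $p$, we get from \eqref{prod}
\[
r\log2+\log w_r(M_r)
=\rho\sum_p\int_p^\infty\floor{\frac r{u^\rho-1}}\frac{du}u .
\]
The Euler product for $\zeta(\rho)=2$ gives the same expression without the
integer part:
\[
r\log2=-r\sum_p\log(1-p^{-\rho})
=\rho\sum_p\int_p^\infty\frac r{u^\rho-1}\,\frac{du}u .
\]
Subtract the first identity from the second. The integrand is nonnegative,
so we may exchange sum and integral, and \eqref{Delta} follows.
\end{proof}

\subsection{Estimation of $\Delta(r)$}

\begin{lem}\label{asym}
As $r\to\infty$,
\[
\Delta(r)\sim c\,E(r),\qquad\text{where}\quad
c=\rho^2\int_0^\infty\{v^{-\rho}\}\,dv\in(0,\infty).
\]
\end{lem}

\begin{proof}
Put $y=r^{1/\rho}$ and suppose $y\ge4$. The range $u\le\sqrt y$ contributes
at most $\rho\sqrt y$ to \eqref{Delta}. In the remaining range we set
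$u=yv$. Since $E(r)=y/(\rho\log y)$, this gives
\[
\frac{\Delta(r)}{E(r)}=o(1)+\rho^2\int_{1/\sqrt y}^\infty
\fp{\frac1{v^\rho-1/r}}\cdot\frac{\pi(yv)\log y}{yv}\,dv .
\]
The first factor of the integrand is at most $\min(1,2v^{-\rho})$, because
$rv^\rho=u^\rho\ge2$. It tends to $\{v^{-\rho}\}$ whenever $v^{-\rho}$ is
not an integer. By the prime number theorem, the second factor tends to $1$
for each $v>0$, and it is uniformly bounded because $\log y\le2\log(yv)$.
As $\rho>1$, dominated convergence applies.
\end{proof}

\begin{rem}
For $0<s<1$ one has $\zeta(s)=-s\int_0^\infty\{t\}t^{-s-1}dt$
(cf.\ \cite[(2.1.5)]{Tit}). The substitution $t=v^{-\rho}$ thus shows that
$c=-\rho^2\zeta(1/\rho)$.
\end{rem}

\section{Large values of $K$}\label{large}

\begin{theorem}\label{main}
Let $C=c\,a^{1/\rho}=-\rho^2a^{1/\rho}\zeta(1/\rho)\approx5.77$, and let
$C_5$, $C_6$ be any constants with $0<C_5<C<C_6$.
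\begin{enumerate}
\item Every sufficiently large integer $n$ satisfies
\begin{equation}\label{upper}
\log K(n)\le\rho\log n-C_5\frac{(\log n)^{1/\rho}}{\log\log n}.
\end{equation}
\item For every sufficiently large $n$, some integer $m\le n$ satisfies
\begin{equation}\label{lower}
\log K(m)\ge\rho\log n-C_6\frac{(\log n)^{1/\rho}}{\log\log n}
\ge\rho\log m-C_6\frac{(\log m)^{1/\rho}}{\log\log m}.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~3 of \cite{DHN} is the same statement with unspecified positive
constants $C_5$ and $C_6$.

\paragraph{Proof of \eqref{upper}}
Choose $b\in(0,a)$ and $c'\in(0,c)$ with $c'b^{1/\rho}>C_5$. By
Lemmas~\ref{exact} and~\ref{asym}, for all large $r$ and all $n$,
\[
w_r(n)\le e^{-\Delta(r)}\le r^{-2}e^{-c'E(r)}.
\]
In \eqref{sum} we use this bound for $r>b\log n$, and Lemma~\ref{small} for
the other terms. For large $n$ we obtain
\[
\frac{K(n)}{n^\rho}\ll n^{-\eta}+e^{-c'E(b\log n)}
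=o\bigl(e^{-C_5E(\log n)}\bigr),
\]
since $E(\log n)=o(\log n)$ and $E(b\log n)\sim b^{1/\rho}E(\log n)$.
\hfill$\Box$

\paragraph{Proof of \eqref{lower}}
Define $r\ge1$ by $M_{r-1}\le n<M_r$. By \eqref{sizeM}, $r\sim a\log n$.
Pass from $M_{r-1}$ to $M_r$ by multiplying by one prime at a time, and let
$m$ be the last integer in this chain that does not exceed $n$. Each prime
used is at most $r$, so
\[
M_{r-1}\mid m\mid M_r,\qquad n/r<m\le n .
\]
In particular $m\to\infty$ with $n$. The factors in \eqref{prod} attached to
prime powers dividing $M_r$ are at least $1$, and $\tau_{r+1}\ge\tau_r$.
Therefore
\[
w_r(m)\ge w_r(M_{r-1})\ge\tfrac12\,w_{r-1}(M_{r-1})
=\tfrac12\,e^{-\Delta(r-1)} .
\]
Keeping only this term in \eqref{sum} gives
$K(m)\ge\frac18(n/r)^\rho e^{-\Delta(r-1)}$. By Lemma~\ref{asym} and
$r\sim a\log n$, it follows that
\[
\log K(m)\ge\rho\log n-(C+o(1))E(\log n).
\]
This proves the first inequality in \eqref{lower}. The second holds because
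$t\mapsto\rho t-C_6E(t)$ increases for large $t$.
\hfill$\Box$

\begin{rem}
For the theorem as stated in \cite{DHN}, Chebyshev's estimate
$\pi(u)\asymp u/\log u$ is enough. In the proof of Lemma~\ref{asym}, the
dominating function then gives $\Delta(r)\ll E(r)$, and Fatou's lemma gives
$\Delta(r)\gg E(r)$. The two proofs above yield \eqref{upper} and
\eqref{lower} with some positive $C_5$ and $C_6$.
\end{rem}

\section{Large prime factors of $K$-champion numbers}\label{champ}

An integer $N$ is a \emph{$K$-champion} if $K(N)$ exceeds all earlier values
of $K$. Permuting the exponents of $N$ among the primes does not change
$K(N)$, so the exponents of a champion are nonincreasing. Let $P_j$ be the
largest prime whose $j$th power divides $N$, with $P_j=1$ if there is none.
Then $p^j\mid N$ if and only if $p\le P_j$.

The next result is \cite[Th.~6]{DHN}. We prove it by comparing $N$ with a
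suitable $M_r$, in the manner of the ``benefit'' method for highly composite
numbers (cf.\ \cite{Nic}).

\begin{theorem}\label{thchamp}
Fix $j\ge1$. As $N\to\infty$ through the $K$-champions,
\[
P_j\sim\Bigl(\frac{a\log N}j\Bigr)^{1/\rho}.
\]
Consequently $N$ has $\pi(P_1)\sim\rho\,a^{1/\rho}E(\log N)$ distinct prime
factors, and for large $N$ the greatest of them has exponent $1$.
\end{theorem}

\begin{proof}
Apply \eqref{lower} with $n=N$, and note that $K(N)\ge K(m)$. By \eqref{sum}
and $\sum_{r\ge0}(r+2)^{-2}<1$, there is $r=r(N)$ with
\begin{equation}\label{goodr}
(r+2)^2w_r(N)\ge\exp\bigl(-(C+o(1))E(\log N)\bigr).
\end{equation}
Lemma~\ref{small} forces $r\ge(a-o(1))\log N$. By Lemmas~\ref{exact}
and~\ref{asym}, the left side of \eqref{goodr} is at most
$\exp(-(c+o(1))E(r))$, which forces $r\le(a+o(1))\log N$. Thus
$r\sim a\log N$, and \eqref{goodr} gives
$\log(w_r(M_r)/w_r(N))=o(E(r))$.

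By \eqref{prod}, this logarithm is the sum of $|\log((1+r/i)/p^\rho)|$ over
the prime powers $p^i$ dividing exactly one of $M_r$ and $N$. Put
$z=(1+r/j)^{1/\rho}$, so that $p^j\mid M_r$ if and only if $p\le z$. Keeping
only the terms with $i=j$, we find
\[
\sum_{\min(z,P_j)<p\le\max(z,P_j)}\Bigl|\log\frac zp\Bigr|=o(E(r)).
\]
Fix $\varepsilon\in(0,1/2)$. If $|P_j/z-1|>2\varepsilon$, this sum includes
all the primes in $((1-2\varepsilon)z,(1-\varepsilon)z]$ or all those in
$((1+\varepsilon)z,(1+2\varepsilon)z]$. By the prime number theorem it is
then $\gg_\varepsilon z/\log z\gg_j E(r)$, which is impossible for large
$N$. Hence $P_j\sim z\sim(a\log N/j)^{1/\rho}$. The last two assertions
follow from the prime number theorem and from $P_2\sim2^{-1/\rho}P_1$.
\end{proof}

\begin{rem}
Theorems~5 and~7 of \cite{DHN}, on the exponents of the small primes in a
champion and on the number of champions up to a given bound, are not treated
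here.
\end{rem}

\end{document}
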